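\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Gauss}{\mathcal{N}}
\newcommand{\cxle}{\lesssim_{\mathrm{cx}}}
\newcommand{\projcxle}{\lesssim_{\mathrm{1d\text{-}proj\text{-}cx}}}
\newcommand{\eqd}{\stackrel{\mathcal D}{=}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conv}{Conv}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\title{Convex Order and Two-Component Gaussian Mixtures:\\[0.3ex]
A Short Proof by a Trace Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

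\begin{document}

\maketitle

\begin{abstract}
Convex order between random vectors cannot usually be read from their
one-dimensional projections. Gu\'eant recently showed that it can when
the smaller distribution is a centred Gaussian and the larger one is a
mixture of two centred Gaussians. We give a short, self-contained proof
of this theorem. An elementary trace inequality shows that the square
root of the covariance matrix of the Gaussian is an average of the square
roots of those of the components, each multiplied by orthogonal matrices.
Jensen's inequality then concludes. All dimensions and all covariance
matrices, singular or not, are handled at once, without induction,
differentiation or approximation. As a complement, we show that the
theorem fails for three components in dimension four.
\end{abstract}

\section{Introduction}

\subsection{Convex order and projection tests}

Convex order expresses that one risk is less dispersed than another. For
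\(\R^d\)-valued random variables \(X\) and \(Y\) in \(L^1\), it is
defined by\footnote{A convex function has an affine minorant, so these
expectations exist in \((-\infty,+\infty]\). We never need them to be
finite.}
\[
    X\cxle Y
    \quad\Longleftrightarrow\quad
    \E[\phi(X)]\le\E[\phi(Y)]
    \quad\text{for every convex }\phi:\R^d\to\R.
\]
It is much easier to compare one linear combination of the coordinates
at a time, which leads to the one-dimensional projected convex
order:\footnote{A prime denotes transposition and \(\|\cdot\|\) the
Euclidean norm. We write \(\mathcal M_d\), \(\mathcal S_d^+\) and
\(\mathcal O_d\) for the sets of real, symmetric positive semidefinite
and orthogonal \(d\times d\) matrices. The space \(\mathcal M_d\) carries
the scalar product \(\langle M,T\rangle=\tr(M'T)\).}
\[
    X\projcxle Y
    \quad\Longleftrightarrow\quad
    \forall\xi\in\R^d,\ \xi'X\cxle\xi'Y.
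\]
The second order is strictly weaker than the first as soon as \(d\ge2\);
see \cite[Section~2]{Gueant2026} for an example due to Pinelis and for
radial examples.

\subsection{Comparing a Gaussian distribution with a mixture}

Let \(p\in(0,1)\) and \(\Sigma,\Sigma_1,\Sigma_2\in\mathcal S_d^+\), and
take
\[
    X\sim\Gauss(0,\Sigma)
    \quad\text{and}\quad
    Y\sim p\Gauss(0,\Sigma_1)+(1-p)\Gauss(0,\Sigma_2).
\]
Jourdain and Pag\`es~\cite{JourdainPages2025}, who allow any number of
components, showed that \(X\cxle Y\) requires
\begin{equation}\label{eq:directional}
    \forall\xi\in\R^d,\quad
    \sqrt{\xi'\Sigma\xi}
    \le p\sqrt{\xi'\Sigma_1\xi}+(1-p)\sqrt{\xi'\Sigma_2\xi},
\end{equation}
and that it is guaranteed by the coupling condition
\begin{equation}\label{eq:coupling}
    \exists\,\Gamma\in\mathcal S_{2d}^+
    \text{ with diagonal blocks }\Sigma_1,\Sigma_2
    \text{ such that }\Sigma\le P\Gamma P',
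\end{equation}
where \(P=(pI_d\ \ (1-p)I_d)\).

Gu\'eant~\cite[Theorem~4]{Gueant2026} closed the gap by proving that
\eqref{eq:directional} is sufficient, so that the two orders agree for
such pairs. He constructs an orthonormal basis in which the weighted
average of two Cholesky factors is diagonal, with a lower bound on its
diagonal entries. In the plane, this uses first- and second-order
optimality conditions and a distinction between simple and double
eigenvalues. An induction on Schur complements, suggested by Jourdain,
covers higher dimensions. The theorem then follows by reduction to
\(\Sigma=I_d\), comparison of Gaussian distributions, regularisation of
singular matrices and approximation of the test functions by Lipschitz
ones.

\subsection{An approach through traces}

We replace these steps by one inequality (Lemma~\ref{lem:trace}): for
\(A,B\in\mathcal S_d^+\) and \(C\in\mathcal M_d\),
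\[
    \bigl(\forall x\in\R^d,\ \|Cx\|\le\|Ax\|+\|Bx\|\bigr)
    \quad\Longrightarrow\quad
    \tr C\le\tr A+\tr B.
\]
It is proved by computing the traces in a basis which is orthogonal for
both \(A\) and \(B\). Separation turns it into a convex combination of
matrices (Proposition~\ref{prop:hull}), to which Jensen's inequality
applies directly (Theorem~\ref{thm:main}). The only other tools are the
spectral theorem and the polar decomposition.

The ingredients have antecedents. Jensen's inequality is combined with
orthogonal invariance in both \cite{JourdainPages2025} and
\cite{Gueant2026}, and the planar lemma of \cite{Gueant2026} already
exploits a vector whose images under two matrices are positively
collinear; we use a whole basis of such vectors. Above all,
Proposition~\ref{prop:hull} is a real, finite-dimensional case of a
splitting principle from the theory of Grothendieck inequalities: a
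bilinear form bounded by \(\|A_1x\|\|B_1y\|+\|A_2x\|\|B_2y\|\) is a sum
of two forms, each bounded by one of the terms.\footnote{For the form
\(y'Cx\), this gives \(C=KA+LB\) with contractions \(K\) and \(L\). The
contractions make up the convex hull of \(\mathcal O_d\), so this is
Proposition~\ref{prop:hull} after transposition.} The principle
originates with Pisier and Shlyakhtenko~\cite{PisierShlyakhtenko2002} and
was proved in this form by Xu~\cite[Proposition~5.1]{Xu2006}, following a
suggestion of Pisier; see also \cite[Lemma~3.1]{HaagerupMusat2008} and
\cite{ElMursi2016}. We claim no priority for the matrix statement, nor
for approaching it by duality and diagonalisation. Our contribution is to
observe that it yields Gu\'eant's theorem at once, and to prove the
required case from scratch in a few lines. None of the cited results is
used in our proofs.

Section~\ref{sec:two} contains the entire proof of the theorem.
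Section~\ref{sec:three}, which is independent of it, gives a negative
answer in dimension \(d\ge4\) to the question, raised in
\cite{Gueant2026}, of whether the theorem extends to more components.
Section~\ref{sec:conclusion} concludes.

\section{Mixtures of two centred Gaussian distributions}
\label{sec:two}

We begin with the linear algebra and then deduce the probabilistic
statement.

\subsection{A trace inequality and its dual form}

\begin{lemma}[Trace inequality]\label{lem:trace}
Let \(A,B\in\mathcal S_d^+\) and \(C\in\mathcal M_d\) satisfy
\begin{equation}\label{eq:domination}
    \forall x\in\R^d,\quad\|Cx\|\le\|Ax\|+\|Bx\|.
\end{equation}
Then \(\tr C\le\tr A+\tr B\).
\end{lemma}

\begin{proof}
There is a basis \((x_1,\ldots,x_d)\) of \(\R^d\) such that
\[
    \forall j\ne k,\quad x_j'Ax_k=x_j'Bx_k=0.
\]
Indeed, \(x'(A+B)y\) is a scalar product on the range of \(A+B\), and the
spectral theorem gives an orthonormal basis for it in which the form
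\(x'Ay\) is diagonal. It suffices to append a basis of
\(\ker(A+B)=\ker A\cap\ker B\).

Let \((w_1,\ldots,w_d)\) be the dual basis, defined by
\(w_j'x_k=\delta_{jk}\), and rescale each \(x_k\) so that \(\|w_k\|=1\).
The vector
\[
    Ax_k=\sum_{j=1}^d(x_j'Ax_k)\,w_j=(x_k'Ax_k)\,w_k
\]
is a nonnegative multiple of \(w_k\), and so is \(Bx_k\). Therefore
\[
    w_k'Cx_k\le\|Cx_k\|\le\|Ax_k\|+\|Bx_k\|=w_k'Ax_k+w_k'Bx_k.
\]
We sum over \(k\), using \(\tr M=\sum_kw_k'Mx_k\) for every
\(M\in\mathcal M_d\).
\end{proof}

Inequality \eqref{eq:domination} survives the substitution of \(Tx\) for
\(x\), so the lemma controls every linear form in \(C\).

\begin{proposition}[A convex combination]\label{prop:hull}
If \(A,B,C\in\mathcal S_d^+\) satisfy \eqref{eq:domination}, then
\[
    C\in\Conv\bigl(\{AU+BV\mid U,V\in\mathcal O_d\}\bigr).
\]
\end{proposition}

\begin{proof}
The convex hull of a compact subset of \(\mathcal M_d\) is compact. By
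the separation theorem, it is thus enough to find, for each
\(T\in\mathcal M_d\), matrices \(U,V\in\mathcal O_d\) with
\(\langle C,T\rangle\le\langle AU+BV,T\rangle\).

Take polar decompositions \(AT=U\widetilde A\) and \(BT=V\widetilde B\),
where \(U,V\in\mathcal O_d\) and
\(\widetilde A,\widetilde B\in\mathcal S_d^+\); these exist for all
square matrices, including singular ones. Then
\[
    \forall x\in\R^d,\quad
    \|CTx\|\le\|ATx\|+\|BTx\|=\|\widetilde Ax\|+\|\widetilde Bx\|,
\]
and Lemma~\ref{lem:trace} gives
\[
    \langle C,T\rangle=\tr(CT)
    \le\tr\widetilde A+\tr\widetilde B
    =\tr(U'AT)+\tr(V'BT)
    =\langle AU+BV,T\rangle.\qedhere
\]
\end{proof}

\subsection{Equivalence of the two orders}

\begin{theorem}[Gu\'eant's theorem on two-component mixtures]
\label{thm:main}
Let \(d\ge1\), \(p\in(0,1)\) and
\(\Sigma,\Sigma_1,\Sigma_2\in\mathcal S_d^+\). For
\[
    X\sim\Gauss(0,\Sigma)
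    \quad\text{and}\quad
    Y\sim p\Gauss(0,\Sigma_1)+(1-p)\Gauss(0,\Sigma_2),
\]
the following are equivalent:
\begin{enumerate}[label=(\roman*)]
    \item \(X\cxle Y\);
    \item \(X\projcxle Y\);
    \item the inequalities \eqref{eq:directional} hold.
\end{enumerate}
\end{theorem}

\begin{proof}
A convex function of a linear form is convex, so (i) implies (ii). Under
(ii), we have \(\E[|\xi'X|]\le\E[|\xi'Y|]\) for all \(\xi\), which is
\eqref{eq:directional} multiplied by \(\sqrt{2/\pi}\).

Assume (iii). This is \eqref{eq:domination} for \(A=p\Sigma_1^{1/2}\),
\(B=(1-p)\Sigma_2^{1/2}\) and \(C=\Sigma^{1/2}\). By
Proposition~\ref{prop:hull}, there are finitely many weights
\(\lambda_j>0\) with sum \(1\) and matrices \(U_j,V_j\in\mathcal O_d\)
such that
\begin{equation}\label{eq:average}
    \Sigma^{1/2}
    =\sum_j\lambda_j
     \bigl(p\,\Sigma_1^{1/2}U_j+(1-p)\,\Sigma_2^{1/2}V_j\bigr).
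\end{equation}
Let \(Z\sim\Gauss(0,I_d)\), so that
\(\Sigma_1^{1/2}U_jZ\sim\Gauss(0,\Sigma_1)\) and
\(\Sigma_2^{1/2}V_jZ\sim\Gauss(0,\Sigma_2)\) for every \(j\). For any
convex \(\phi:\R^d\to\R\), Jensen's inequality applied to
\eqref{eq:average} yields
\[
\begin{aligned}
    \E[\phi(X)]=\E[\phi(\Sigma^{1/2}Z)]
    &\le\sum_j\lambda_j\Bigl(p\,\E[\phi(\Sigma_1^{1/2}U_jZ)]
        +(1-p)\,\E[\phi(\Sigma_2^{1/2}V_jZ)]\Bigr)\\
    &=\E[\phi(Y)],
\end{aligned}
\]
which is (i).
\end{proof}

The two extensions recorded in \cite{Gueant2026} can also be read from
\eqref{eq:average}.

\begin{remark}[Necessity of the coupling condition]
Under the conditions of Theorem~\ref{thm:main}, set
\[
    N_j=\begin{pmatrix}\Sigma_1^{1/2}U_j\\ \Sigma_2^{1/2}V_j\end{pmatrix}
    \quad\text{and}\quad
    \Gamma=\sum_j\lambda_jN_jN_j'\in\mathcal S_{2d}^+.
\]
The diagonal blocks of \(\Gamma\) are \(\Sigma_1\) and \(\Sigma_2\), and
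\eqref{eq:average} reads \(\Sigma^{1/2}=\sum_j\lambda_jPN_j\). Hence
\[
    \forall\xi\in\R^d,\quad
    \xi'\Sigma\xi=\Bigl\|\sum_j\lambda_jN_j'P'\xi\Bigr\|^2
    \le\sum_j\lambda_j\|N_j'P'\xi\|^2=\xi'P\Gamma P'\xi,
\]
so \eqref{eq:coupling} holds.
\end{remark}

\begin{remark}[Radial generators]
Let \(Z\in L^1\) satisfy \(OZ\eqd Z\) for all \(O\in\mathcal O_d\) and
\(\mathbb P(Z\ne0)>0\). The theorem remains true when \(\Gauss(0,S)\) is
replaced throughout by the distribution of \(S^{1/2}Z\). The only change
in the proof is that \(\sqrt{2/\pi}\) becomes
\(\E[|Z_1|]\in(0,+\infty)\).
\end{remark}

\section{A counterexample with three components}
\label{sec:three}

The number of components mattered only once: two nonnegative quadratic
forms have a common orthogonal basis, whereas three need not.
ElMursi~\cite{ElMursi2016} showed, as Haagerup had conjectured, that the
splitting principle fails for three terms. That fact alone says nothing
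against convex order, for which a test function must be exhibited. The
sum of the singular values of a \(2\times2\) matrix provides one.

\begin{proposition}[Failure of projection tests in dimension \(d=4\)]
\label{prop:three}
Let \(X\sim\Gauss(0,I_4)\). There is a random variable \(Y\), distributed
as an equally weighted mixture of three centred Gaussian distributions on
\(\R^4\), such that
\[
    X\projcxle Y\quad\text{but}\quad X\not\cxle Y.
\]
\end{proposition}

\begin{proof}
Identify \(\R^4\) with \(\mathcal M_2\), whose Euclidean norm we denote
by \(\|\cdot\|_F\). Let \(u_1,u_2,u_3\in\R^2\) be unit vectors at mutual
angles \(2\pi/3\), so that \(\sum_iu_i=0\) and
\(\sum_iu_iu_i'=\frac32I_2\). Set
\[
    Y=\sqrt3\,u_JG',
\]
where \(G\sim\Gauss(0,I_2)\), and \(J\) is uniform on \(\{1,2,3\}\) and
independent of \(G\).

Fix \(\xi\in\mathcal M_2\), and write \(r_i=\|\xi'u_i\|\) and
\(s=r_1+r_2+r_3\). Then \(\langle\xi,X\rangle\sim\Gauss(0,\|\xi\|_F^2)\)
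and, given \(J=i\), \(\langle\xi,Y\rangle\sim\Gauss(0,3r_i^2)\). The
vectors \(\xi'u_i\) add up to zero, so \(r_i\le s/2\) by the triangle
inequality. Thus
\[
    \frac32\|\xi\|_F^2=\sum_ir_i^2\le\frac{s^2}{2},
    \quad\text{that is,}\quad
    \|\xi\|_F\le\frac13\sum_i\sqrt3\,r_i.
\]
For convex \(\psi:\R\to\R\), the function
\(g:\sigma\in\R\mapsto\E[\psi(\sigma G_1)]\in(-\infty,+\infty]\) is
convex and even, hence nondecreasing on \(\R_+\). It follows that
\(g(\|\xi\|_F)\le\frac13\sum_ig(\sqrt3\,r_i)\), which proves
\(X\projcxle Y\).

For \(M=(m_{ij})\in\mathcal M_2\), now define
\[
    L_\pm(M)=(m_{11}\pm m_{22},\ m_{12}\mp m_{21})'
    \quad\text{and}\quad
    \phi(M)=\max\bigl(\|L_+(M)\|,\|L_-(M)\|\bigr).
\]
The function \(\phi\) is convex. Since
\(\|L_\pm(M)\|^2=\|M\|_F^2\pm2\det M\) and \(\det Y=0\), we have
\(\phi(Y)=\sqrt3\,\|G\|\). On the other hand, \(L_+(X)\) and \(L_-(X)\)
are independent with distribution \(\Gauss(0,2I_2)\). Their norms have
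survival function \(e^{-r^2/4}\), so the smaller one has survival
function \(e^{-r^2/2}\), which is that of \(\|G\|\). Writing the maximum
as the sum minus the minimum, we obtain
\[
    \E[\phi(X)]=(2\sqrt2-1)\,\E[\|G\|]
    >\sqrt3\,\E[\|G\|]=\E[\phi(Y)].\qedhere
\]
\end{proof}

\begin{remark}[Higher dimensions and nonsingular components]
Appending zero coordinates gives an example in any dimension \(d\ge4\).
All covariance matrices can then be made positive definite by adding an
independent \(\Gauss(0,\varepsilon I_d)\) vector to \(X\) and to \(Y\).
This preserves the projected order and, since \(\phi\) is Lipschitz, it
preserves the strict inequality for small \(\varepsilon>0\).
\end{remark}

\section{Concluding remarks}
\label{sec:conclusion}

The proof is short because it asks for less than the original
construction. Gu\'eant builds one well-chosen pair of matrix square
roots, and his normal form for Cholesky factors, which we do not recover,
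has its own interest. For convex order, an average of such pairs is just
as good, and the existence of an average can be checked against one
linear form at a time. Each of these checks is the trace inequality.

For three or more components, Proposition~\ref{prop:three} shows that
projection tests are insufficient when \(d\ge4\). Our example does not
decide the dimensions \(d=2\) and \(d=3\).

\section*{Statements}

\subsection*{Data availability}

This work involves no data.

\subsection*{Declaration of generative AI use}

The arguments and the text of this note were produced by an AI system.

\end{document}
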